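\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Compact integrable LCK manifolds are Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
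We prove that a compact LCK manifold which is not globally conformal Kähler and whose anti-Lee form satisfies $\eta\wedge d\eta=0$ is an Inoue surface, possibly blown up. In particular, the compact complex manifolds with an integrable LCK metric are exactly the Inoue surfaces that admit an LCK metric. We also classify the unimodular integrable LCK Lie algebras in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a connected Hermitian manifold of real dimension $2n+2$, $n\ge1$, with fundamental form $\Omega$. It is called locally conformal Kähler (LCK) when
\[
d\Omega=\theta\wedge\Omega
\]
for a closed $1$-form $\theta$, the Lee form. Following Cappelletti-Montano, De Nicola and Yudin~\cite{CDY}, it is called \emph{integrable} if the anti-Lee form $\eta=-\theta\circ J$ has no zeros and $\ker\eta$ is an integrable distribution. The basic compact examples are Tricerri's metrics~\cite{tricerri} on Inoue surfaces~\cite{inoue}. In~\cite{CDY} the unimodular integrable LCK Lie algebras are described by pairs of matrices subject to certain equations. These equations are solved there in dimension four, and noncompact integrable LCK manifolds are constructed in all dimensions. In this paper we determine which compact manifolds occur.

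The earlier obstructions to compact examples that we know of concern special metrics. Andrada and Origlia~\cite{andrada} proved that an almost abelian Lie group with an invariant non-Kähler LCK structure can have a lattice only in dimension four, and Kanda~\cite{kanda} studied lattices in a larger class of meta-abelian groups. Cappelletti-Montano~\cite{nullity} recently showed that a complete manifold of finite volume locally modelled on the warped LCK metric $dt^2+e^{-2ct}ds^2+e^tg_N$, $c\neq0$, is an Inoue surface. In complex dimension two, Brunella~\cite{brunella} characterized blown-up Inoue surfaces by the existence of an automorphic pluriharmonic function; see also Apostolov and Dloussky~\cite{AD}.

Our main result, Theorem~\ref{main}, needs no assumption on symmetry or curvature, and it allows $\eta$ to vanish:
\begin{quote}
\emph{A compact LCK manifold with non-exact Lee form and $\eta\wedge d\eta=0$ is a possibly blown-up Inoue surface. A compact complex manifold admits an integrable LCK metric if and only if it is an Inoue surface admitting an LCK metric, and then each of its LCK metrics is conformal to an integrable one.}
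\end{quote}
Thus there is no compact integrable LCK manifold of real dimension greater than four. In Theorem~\ref{liealgebras} we also solve the matrix equations of~\cite{CDY} in every dimension, a problem left open in \cite[Remark~5.5]{CDY}.

In Section~3 we show that the condition $\eta\wedge d\eta=0$ passes to the Gauduchon metric of the conformal class, and that it forces $b_1(M)=1$. Section~4 contains a vanishing theorem for twisted cohomology classes along the foliation $\ker\theta\cap\ker\eta$. In Section~5 we apply it to the Galois conjugates of the twisted classes of $\Omega$ and $\eta$. For $n\geq2$, comparison with a Lefschetz theorem on the level sets of a primitive of $\theta$ leads to a contradiction, while for $n=1$ we conclude by Brunella's theorem. Section~6 deals with Lie algebras, and the last section collects some consequences.

Several of the tools are adapted from other settings. The integral formulas of Section~3 are variants of Siu's Bochner formula~\cite{siu}. Our deformation of the metric is an adiabatic limit, as in~\cite{MM}. The vanishing theorem is modelled on the plurisubharmonicity of the Hodge norm of a flat section in a variation of Hodge structure (cf.~\cite{schmid}). The leafwise Hodge and Lefschetz theory comes from~\cite{AK,DS}. Conjugates of algebraic numbers were used to obstruct LCK metrics on solvmanifolds in~\cite{OT,andrada}.

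\section{Preliminaries}

We take $\Omega(X,Y)=g(JX,Y)$. This is the opposite of the sign in~\cite{CDY}, which affects neither $\theta$ nor $\eta$. We let $J$ act on $1$-forms by $J\beta=-\beta\circ J$, extend it multiplicatively to all forms, and put $d^c=JdJ^{-1}$. Thus $\eta=J\theta$, and $dJ\beta$ is of type $(1,1)$ for every closed $1$-form $\beta$. The metric duals of $\theta$ and $\eta$ are denoted by $U$ and $V=JU$. The $(1,1)$-form
\[
\alpha=\theta\wedge\eta
\]
is semipositive, and on every LCK manifold
\begin{equation}\label{ddc}
dd^c\Omega^k=k\,(d\eta+k\alpha)\wedge\Omega^k .
\end{equation}
Integrals of functions are taken with respect to $\vol=\Omega^{n+1}/(n+1)!$.

A Hermitian metric is \emph{Gauduchon} if $dd^c\Omega^n=0$. On a compact manifold every conformal class contains such a metric, unique up to a constant factor~\cite{gauduchon}. For this metric, the image of the elliptic operator $f\mapsto dd^cf\wedge\Omega^n$ consists of the top degree forms with integral zero. A real $(1,1)$-form $P$ is \emph{primitive} if $P\wedge\Omega^n=0$. In this case
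\begin{equation}\label{primitive}
P\wedge\Omega^{n-1}=-(n-1)!\,{*P}.
\end{equation}

\begin{definition}
An LCK manifold is \emph{weakly integrable} if $\theta$ is not exact and $\eta\wedge d\eta=0$.
\end{definition}

An exact $1$-form on a compact manifold has zeros, so compact integrable LCK manifolds are weakly integrable.

Let $M$ be compact and weakly integrable, and put $M^0=\{\theta\ne0\}$. Applying $J$ to $\eta\wedge d\eta=0$ gives $\theta\wedge d\eta=0$. Hence $\alpha$ is closed, and so is $\alpha\wedge\Omega^k$ for each $k$. On $M^0$ the distribution $\F=\ker\theta\cap\ker\eta$ is integrable and $J$-invariant. The splitting $TM^0=\F\oplus\langle U,V\rangle$ decomposes each form as
\[
\xi=\xi_0+\xi_1+\xi_2,
\]
where $\xi_j$ has degree $j$ in $\theta,\eta$. On $M\setminus M^0$ we set $\xi_0=\xi$ and $\xi_1=\xi_2=0$. For a real $1$-form $\beta$ we have
\begin{equation}\label{pointwise}
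\begin{aligned}
\beta\wedge J\beta\wedge\Omega^n&=n!\,|\beta|^2\,\vol,\\
\beta\wedge J\beta\wedge\alpha\wedge\Omega^{n-1}&=(n-1)!\,|\theta|^2|\beta_0|^2\,\vol .
\end{aligned}
\end{equation}

For $t\ge0$ the form
\[
\Omega_t=\Omega+t\alpha
\]
defines a smooth LCK metric on all of $M$, again with Lee form $\theta$. It agrees with $g$ on $\F$, and on $\langle U,V\rangle$ it is $g$ multiplied by $\tau=1+t|\theta|^2$. Its $L^2$-norm is therefore
\begin{equation}\label{norm}
\|\xi\|_t^2=\int_M\left(\tau|\xi_0|^2+|\xi_1|^2+\tau^{-1}|\xi_2|^2\right),
\end{equation}
where the pointwise norms are those of $g$. We will often use that $|\theta|^2/\tau\le1/t$.

Inoue surfaces are the compact quotients $S_M$, $S^+_{N,p,q,r;t}$ and $S^-_{N,p,q,r}$ of $\mathbb H\times\C$ constructed in~\cite{inoue}. They have $b_1=1$ and Euler characteristic zero, and their deck groups act on the upper half-plane $\mathbb H$ by real affine maps. They all admit LCK metrics, except for the surfaces $S^+_{N,p,q,r;t}$ with $t\notin\R$ \cite{tricerri,belgun}.

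We will use the following three theorems.

\begin{theorem}[Brunella~\cite{brunella}]\label{thmbrunella}
Let $S$ be a compact connected complex surface of algebraic dimension zero. Suppose that an infinite cyclic covering of $S$ carries a nonconstant positive pluriharmonic function which the generator of the deck group multiplies by a constant. Then $S$ is a possibly blown-up Inoue surface.
\end{theorem}

\begin{theorem}[Jouanolou, Ghys~\cite{ghys}]\label{thmghys}
If a possibly singular holomorphic foliation of codimension one on a compact connected complex manifold has infinitely many compact leaves, then it has a nonconstant meromorphic first integral.
\end{theorem}

\begin{theorem}[{Álvarez López, Kordyukov~\cite[Corollary~1.3]{AK}}]\label{thmAK}
Let $\F$ be a Riemannian foliation of a closed manifold, with a smooth metric along the leaves. Then the space of smooth leafwise forms is
\[
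\ker\Delta_\F\oplus\overline{\im d_\F}\oplus\overline{\im\delta_\F},
\]
with closures in the $C^\infty$ topology, and $\ker\Delta_\F=\ker d_\F\cap\ker\delta_\F$.
\end{theorem}

\section{Weakly integrable LCK manifolds}

By \cite[Theorem~3.4]{CDY}, an integrable LCK metric which is also Gauduchon satisfies $d\eta=n\,\eta\wedge\theta$. Although integrability is not conformally invariant, we show that in the compact case the Gauduchon metric always inherits this equation.

\begin{theorem}\label{gauduchon}
Let $(M^{2n+2},J,g)$ be a compact weakly integrable LCK manifold. Then the Lee and anti-Lee forms of the Gauduchon metric conformal to $g$ satisfy
\begin{equation}\label{deta}
d\eta=n\,\eta\wedge\theta .
\end{equation}
\end{theorem}

\begin{proof}
In the proof $\theta$ and $\eta$ refer to $g$, and $C$ denotes constants independent of $t\ge1$. Let $u_t>0$ be the Gauduchon factor of $\Omega_t$, that is, $dd^c(u_t\Omega_t^n)=0$, normalized by $\int_Mu_t^2=1$. Since
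\[
\Omega_t^n=\Omega^n+nt\,\alpha\wedge\Omega^{n-1}
\]
and the last term is a closed $(n,n)$-form, we have $dd^c\Omega_t^n=dd^c\Omega^n$. Multiplying the equation for $u_t$ by $u_t$ and integrating by parts gives
\[
\int_Mdu_t\wedge d^cu_t\wedge\Omega_t^n=\frac12\int_Mu_t^2\,dd^c\Omega^n\le C.
\]
By~\eqref{pointwise},
\begin{equation}\label{energy}
\int_M|du_t|^2\le C,\qquad \int_M|\theta|^2|(du_t)_0|^2\le \frac Ct .
\end{equation}

Write $\theta=d\varphi$ on the universal covering, and define forms on $M$ by
\[
\rho_t=d^cu_t+nu_t\eta,\qquad P_t=d\rho_t+n\theta\wedge\rho_t=e^{-n\varphi}dd^c(e^{n\varphi}u_t).
\]
Then $dP_t=-n\theta\wedge P_t$. As $e^{-\varphi}\Omega_t$ is closed, the equation for $u_t$ says that $P_t$ is primitive for $\Omega_t$. We have
\[
d(\rho_t\wedge P_t\wedge\Omega_t^{n-1})=\big(P_t-(n+1)\theta\wedge\rho_t\big)\wedge P_t\wedge\Omega_t^{n-1}.
\]
Integrating and using~\eqref{primitive} for $\Omega_t$, we obtain $\|P_t\|_t\le(n+1)\|\theta\wedge\rho_t\|_t$. By \eqref{norm} and~\eqref{energy},
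\[
\|\theta\wedge\rho_t\|_t^2\le\int_M|\theta|^2|(du_t)_0|^2+\int_M\frac{|\theta|^2}{\tau}|\rho_t|^2\le\frac Ct .
\]
Therefore
\begin{equation}\label{Pt}
\int_M\left(\tau|(P_t)_0|^2+|(P_t)_1|^2+\tau^{-1}|(P_t)_2|^2\right)\le\frac Ct .
\end{equation}
Since $\tau\le Ct$, the forms $P_t$ are bounded in $L^2(M,g)$.

Define a function $h_t$, equal to zero outside $M^0$, by
\begin{equation}\label{ht}
h_t\,\alpha\wedge\Omega^n=P_t\wedge\Omega^n=-nt\,P_t\wedge\alpha\wedge\Omega^{n-1}.
\end{equation}
The second equality expresses that $P_t$ is primitive. It shows that $|h_t|\le Ct|(P_t)_0|$, so $|\theta|h_t$ is bounded in $L^2$ by~\eqref{Pt}.

Choose a sequence $t\to\infty$ along which $u_t\to u$ strongly in $L^2$, while $P_t$ and $|\theta|h_t$ converge weakly in $L^2$. Then $u\ge0$, $\int_Mu^2=1$, and the limit of $P_t$ is $P=e^{-n\varphi}dd^c(e^{n\varphi}u)$. From~\eqref{Pt} we get $P=P_2$. Thus $P=h\alpha$ for a measurable function $h$ vanishing outside $M^0$, and by~\eqref{ht} the weak limit of $|\theta|h_t$ is $|\theta|h$. Moreover,
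\[
dP=-n\theta\wedge P=0
\]
as currents on $M$. Testing this on the smooth form $\rho_t\wedge\Omega^{n-1}$ and using $\theta\wedge P=0$, we find
\[
0=\int_Mh\alpha\wedge P_t\wedge\Omega^{n-1}=-\frac{(n-1)!}{t}\int_M|\theta|^2hh_t .
\]
So $\int_M|\theta|^2hh_t=0$ for every $t$. In the limit $\int_M|\theta|^2h^2=0$, that is, $P=0$.

Consequently $y=e^{n\varphi}u$ is pluriharmonic, and in particular smooth. It is positive by the maximum principle. The metric $u^{1/n}g$ has Lee form $\frac1nd\log y$. The identity $dd^c\log y=-d\log y\wedge d^c\log y$ gives~\eqref{deta} for this metric, which is then Gauduchon by~\eqref{ddc}.
\end{proof}

From here to the end of the proof of Theorem~\ref{dimension}, we assume that \emph{$M$ is compact, $\theta$ is not exact and \eqref{deta} holds}. On the universal covering $\widetilde M$, the function $y=e^{n\varphi}$, where $d\varphi=\theta$, is the imaginary part of a holomorphic function $w=x+iy$. The form $\omega=y^{-1/n}\Omega$ is Kähler, and
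\[
dy=ny\,\theta,\qquad dx=-ny\,\eta .
\]
There is a nontrivial character $a\colon\pi_1(M)\to\R_{>0}$ such that
\[
\gamma^*y=a(\gamma)y,\qquad\gamma^*dw=a(\gamma)dw,\qquad\gamma^*\omega=a(\gamma)^{-1/n}\omega .
\]
In particular, $\F$ is the possibly singular holomorphic foliation $dw=0$.

\begin{proposition}\label{nointegral}
Every meromorphic function $f$ on $M$ with $df\wedge dw=0$ is constant.
\end{proposition}

\begin{proof}
Suppose that $f$ is not constant. Resolving its indeterminacy and taking the Stein factorization, we get a modification $\pi\colon M'\to M$ and a holomorphic map $f'$ with connected fibres from $M'$ onto a smooth compact curve $B$. The distribution $v=f'_*\pi^*\Omega^n$ on $B$ is harmonic because $dd^c\Omega^n=0$. Hence it is a constant, and this constant is positive. Over the regular values of $f'$, the closed form $\pi^*\theta$ vanishes on the fibres, so it is the pullback of a form $\theta_B$. Now $d\Omega^n=n\theta\wedge\Omega^n$ gives $0=dv=nv\,\theta_B$. Thus $\theta=0$, a contradiction.
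\end{proof}

\begin{proposition}\label{surfaces}
If $n=1$, then $M$ is a possibly blown-up Inoue surface.
\end{proposition}

\begin{proof}
The form $\alpha=-d\eta$ is exact, semipositive and nonzero. Hence $M$ admits no Kähler metric, and $\alpha$ restricts to zero on every compact curve. It follows that $df\wedge dw=0$ for every meromorphic function $f$ on $M$. By Proposition~\ref{nointegral}, the algebraic dimension of $M$ is zero. A non-Kähler surface of algebraic dimension zero has $b_1=1$ \cite[Chapter~VI]{BHPV}. Thus the image of $a$ is infinite cyclic, and Theorem~\ref{thmbrunella} applies to $y$.
\end{proof}

\begin{proposition}\label{betti}
If $n\ge2$, then $b_1(M)=1$.
\end{proposition}

\begin{proof}
Let $\beta$ be a closed real $1$-form. Since $\int_Md\eta\wedge\Omega^n\ne0$, after subtracting a multiple of $\theta$ we may assume that $\int_MdJ\beta\wedge\Omega^n=0$. After adding an exact form, we may assume that $P=dJ\beta$ is primitive. We will show that now $\beta=0$.

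Using $d\eta=-n\alpha$ we compute
\begin{align*}
d(J\beta\wedge P\wedge\Omega^{n-1})&=\big(P+(n-1)\theta\wedge J\beta\big)\wedge P\wedge\Omega^{n-1},\\
d(\beta\wedge\eta\wedge J\beta\wedge\Omega^{n-1})&=(\beta\wedge\eta\wedge P+\beta\wedge J\beta\wedge\alpha)\wedge\Omega^{n-1}.
\end{align*}
The operator $J$ fixes $P$, $\Omega$ and all top degree forms, and $J(\theta\wedge J\beta)=\beta\wedge\eta$. Hence Stokes' theorem yields
\[
\int_MP^2\wedge\Omega^{n-1}=(n-1)\int_M\beta\wedge J\beta\wedge\alpha\wedge\Omega^{n-1}.
\]
The left side is nonpositive by~\eqref{primitive} and the right side is nonnegative by~\eqref{pointwise}. So $P=0$, and $\beta$ vanishes on $\F$. In other words, $\zeta=\beta+iJ\beta$ is a closed holomorphic $1$-form with $\zeta\wedge dw=0$.

Suppose that $\zeta\ne0$. Then $dw=h\zeta$ for a nonzero meromorphic function $h$ on $\widetilde M$, with $\gamma^*h=a(\gamma)h$ and $dh\wedge dw=0$. Write $dh=c\,dw$. The meromorphic function $c$ descends to $M$ and satisfies $dc\wedge dw=0$, so it is constant by Proposition~\ref{nointegral}. As $a$ is nontrivial, $h$ is not constant. Thus $h=c(w+r)$ with $c\neq0$ and $r\in\C$. Taking imaginary parts in $\gamma^*(w+r)=a(\gamma)(w+r)$ shows that $r$ is real. Then $\arg(w+r)\in(0,\pi)$ is a nonconstant pluriharmonic function on the compact manifold $M$, which is impossible.
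\end{proof}

\section{A vanishing theorem}

By the previous section, the image of $a$ is generated by a number $\lambda>1$. Let $\widehat M$ be the corresponding infinite cyclic covering. The function $y$ and the forms $dx$, $\omega$ are defined on $\widehat M$, and a generator $T$ of the deck group satisfies
\[
T^*y=\lambda y,\qquad T^*dx=\lambda\,dx,\qquad T^*\omega=\lambda^{-1/n}\omega .
\]
For $z\in\C^*$, let $\A^k_z$ be the space of complex $k$-forms $\xi$ on $\widehat M$ with $T^*\xi=z\xi$, and let $H^k_z$ be the cohomology of $(\A_z^\bullet,d)$. This is the cohomology of $M$ with coefficients in a local system of rank one.

Write $|z|=\lambda^s$. For $\xi\in\A^k_z$ put $\hat\xi=y^{-s}\xi$, so that the functions $|\hat\xi_j|$ descend to $M$. We measure the size of a class $c\in H^k_z$ along the leaves by
\[
e(c)=\inf_{\xi\in c}\int_M|\theta|^2|\hat\xi_0|^2 .
\]

\begin{theorem}\label{vanishing}
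If $|z|=\lambda^s$ and $2s+k/n>0$, then $e(c)=0$ for every $c\in H^k_z$.
\end{theorem}

\begin{proof}
For $\xi\in\A^k_z$ and $t>0$ define
\[
E_j(\xi)=n^2\int_M|\theta|^2\tau^{-j}|\hat\xi_j|^2,\qquad E=E_0+E_1+E_2 .
\]
By~\eqref{norm},
\[
\|\hat\xi\|^2_t=\frac{t}{n^2}E_0(\xi)+R_t(\xi),\qquad R_t(\xi)=\int_M\left(|\hat\xi_0|^2+|\hat\xi_1|^2+\tau^{-1}|\hat\xi_2|^2\right),
\]
and $E_1+E_2\le n^2R_t/t$. Hodge theory for the elliptic complex $\A_z^\bullet$ provides a smooth representative $\xi^t\in c$ minimizing $\|\hat\xi\|_t$. Comparison with an arbitrary fixed representative gives $\limsup_{t\to\infty}\|\hat\xi^t\|_t^2/t\le e(c)$. On the other hand, $E_0(\xi^t)\ge n^2e(c)$ by definition. Hence $R_t(\xi^t)/t\to0$ and
\begin{equation}\label{limits}
E_0(\xi^t)\to \ell:=n^2e(c),\qquad E_1(\xi^t)+E_2(\xi^t)\to0 .
\end{equation}

Next we fix $t$ and establish three relations, valid for every $\xi\in\A_z^k$. For the rest of the proof, pointwise products and norms, the connection $\nabla$ and the codifferential $\delta$ refer to the \emph{Kähler} metric $\omega_t=y^{-1/n}\Omega_t$ on $\widehat M$. Put
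\[
m=1-2s-\frac kn,\qquad \vartheta=d\log y=n\theta,\qquad Y=\vartheta^\sharp,\qquad\delta_m=y^{-m}\delta y^m=\delta-m\,i_Y,
\]
and
\[
(\zeta,\zeta')=\int_M\langle\zeta,\zeta'\rangle\,y^m\frac{\omega_t^{n+1}}{(n+1)!}.
\]
Each integrand below is sesquilinear in $\xi$ and contains $k+1$ factors of the inverse metric. So $T^*$ multiplies it by $\lambda^{2s+(k+1)/n+m-(n+1)/n}=1$, and it descends to $M$. The same count applies to the $(2n+1)$-forms to which we apply Stokes' theorem. Since $|Y|^2=n^2y^{1/n}|\theta|_g^2/\tau$, we have
\[
E_j(\xi)=(|Y|\xi_j,|Y|\xi_j).
\]

Set
\begin{align*}
Q(\xi)&=(d\xi,d\xi)+(\delta_m\xi,\delta_m\xi),\\
L(\xi)&=\re(\lie_Y\xi,\xi)=\re\big[(d\xi,\vartheta\wedge\xi)+(\delta_m\xi,i_Y\xi)\big],
\end{align*}
where the last equality follows from Cartan's formula. As $|\vartheta\wedge\xi|^2+|i_Y\xi|^2=|Y|^2|\xi|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{first}
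L(\xi)^2\le Q(\xi)E(\xi).
\end{equation}

For the Laplacian $\Delta=d\delta+\delta d$, integration by parts gives
\[
\re(\Delta\xi,\xi)=\re\big[(\delta\xi,\delta_m\xi)+(d\xi,d\xi+m\vartheta\wedge\xi)\big]=Q(\xi)+mL(\xi).
\]
The Laplacian of a Kähler metric commutes with the isometry $J$. Therefore
\begin{equation}\label{second}
Q(J\xi)+mL(J\xi)=Q(\xi)+mL(\xi).
\end{equation}

Finally, $\lie_Y=\nabla_Y+H$ on forms, where $H$ is the derivation induced by the symmetric tensor $\nabla\vartheta$. Since $y$ is pluriharmonic,
\[
\nabla\vartheta+(\nabla\vartheta)(J\cdot,J\cdot)=-\vartheta\otimes\vartheta-J\vartheta\otimes J\vartheta .
\]
Hence $H+J^{-1}HJ$ multiplies $\xi_j$ by $-j|Y|^2$. Taking the trace of the last display also gives $\operatorname{div}Y=-|Y|^2$, so that
\[
\re(\nabla_Y\xi,\xi)=-\tfrac12\big((\operatorname{div}Y+m|Y|^2)\xi,\xi\big)=\tfrac12(1-m)E(\xi).
\]
Since $E_j(J\xi)=E_j(\xi)$, we conclude that
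\begin{equation}\label{third}
L(\xi)+L(J\xi)=(1-m)E(\xi)-E_1(\xi)-2E_2(\xi).
\end{equation}

Now take $\xi=\xi^t$. The quantity it minimizes is $\|\hat\xi\|_t^2=(y^{1/n}\xi,\xi)$, so $\delta(y^{m+1/n}\xi^t)=0$. Thus
\[
d\xi^t=0,\qquad\delta_m\xi^t=\tfrac1n\,i_Y\xi^t .
\]
As $Y$ is a multiple of $U$, we have $(i_Y\xi,i_Y\xi)\le E_1(\xi)+E_2(\xi)$. By~\eqref{limits}, both $Q(\xi^t)$ and $L(\xi^t)$ tend to zero as $t\to\infty$. Then \eqref{third} and~\eqref{second} give
\[
L(J\xi^t)\to(1-m)\ell,\qquad Q(J\xi^t)\to -m(1-m)\ell .
\]
Applying~\eqref{first} to $J\xi^t$ and passing to the limit, we get $(1-m)^2\ell^2\le-m(1-m)\ell^2$, that is, $(1-m)\ell^2\le0$. Since $1-m=2s+k/n>0$, it follows that $\ell=0$.
\end{proof}

\section{Compact integrable LCK manifolds}

The function $y\colon\widehat M\to(0,\infty)$ is proper and surjective. Fix a connected component $N$ of one of its regular level sets. It is a closed manifold of dimension $2n+1$, and it embeds in $M^0$. The restrictions of $dx$ and $\omega$ to $N$ are closed, and $dx\wedge\omega^n$ is a volume form. We write $[dx]$ and $[\omega]$ for their classes in $H^*(N,\C)$, so that
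\begin{equation}\label{top}
[dx]\cup[\omega]^n\ne0 .
\end{equation}
On $N$ we have $\F=\ker dx$. This is a Riemannian foliation of codimension one, and $\omega$ makes its leaves Kähler manifolds.

\begin{definition}
A class in $H^k(N,\C)$ is \emph{negligible} if it has representatives $\xi$ whose restrictions $\xi|_\F$ have arbitrarily small $L^2$-norm on $N$.
\end{definition}

\begin{proposition}\label{restriction}
If $|z|=\lambda^s$ and $2s+k/n>0$, then the image of the restriction map $H^k_z\to H^k(N,\C)$ consists of negligible classes.
\end{proposition}

\begin{proof}
Near $N$, the vector field $X=U/|\theta|^2$ satisfies $\lie_X\theta=0$ and $\lie_X\eta=-n\eta$. So its flow $\psi_r$ preserves $\F$, and for small $\varepsilon$ it identifies $N\times[-\varepsilon,\varepsilon]$ with a compact subset of $M^0$. If $\xi\in\A^k_z$ is closed, then all the forms $(\psi_r^*\xi)|_N$ are cohomologous, and
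\[
\int_{-\varepsilon}^{\varepsilon}\big\|(\psi_r^*\xi)|_\F\big\|^2_{L^2(N)}\,dr\le C\int_M|\theta|^2|\hat\xi_0|^2
\]
with $C$ independent of $\xi$. The claim follows from Theorem~\ref{vanishing}.
\end{proof}

\begin{proposition}\label{level}
The following hold on $N$.
\begin{enumerate}[$(i)$]
\item If $c$ is negligible, then $[dx]\cup c=0$.
\item Every negligible class in $H^1(N,\C)$ is a multiple of $[dx]$.
\item If $n\ge2$, the map $H^1(N,\C)\to H^3(N,\C)$, $c\mapsto c\cup[\omega]$, is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
For a closed form $\kappa$, the integral $\int_Ndx\wedge\xi\wedge\kappa$ does not depend on $\xi\in c$, and it is bounded by a constant times $\|\xi|_\F\|_{L^2}$. So $(i)$ follows from Poincaré duality.

In $(ii)$ and $(iii)$ it is enough to consider the class of a closed real $1$-form $\beta$. The decomposition in Theorem~\ref{thmAK} is orthogonal for the volume form $dx\wedge\omega^n$. It gives
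\[
\beta|_\F=\beta_h+\lim_{j\to\infty} d_\F f_j,
\]
where $\beta_h$ is smooth and leafwise harmonic and the limit is uniform. The $L^2$-product of $\beta_h$ with the restriction of any representative of $[\beta]$ equals $\|\beta_h\|^2_{L^2}$. So $\beta_h=0$ if $[\beta]$ is negligible.

The same is true if $n\ge2$ and $[\beta]\cup[\omega]=0$, by the usual Lefschetz argument (cf.~\cite{DS}). Indeed, $J$ commutes with $\Delta_\F$, so $J\beta_h$ is leafwise harmonic and hence leafwise closed. Thus $dx\wedge J\beta_h\wedge\omega^{n-2}$ is a well-defined closed form on $N$. Its pairing with the exact form $\beta\wedge\omega$ vanishes, and this pairing is a nonzero multiple of $\|\beta_h\|^2_{L^2}$.

We claim that $\beta_h=0$ implies $[\beta]\in\R[dx]$. This will prove $(ii)$ and, in view of~\eqref{top}, also $(iii)$. Let $\gamma_1,\gamma_2$ be loops at a base point with $dx$-periods $p_1>0>p_2$ and $\beta$-periods $q_1,q_2$. Form a path $\Gamma_l\colon[0,l]\to N$ by concatenating $l$ of these loops, taking $\gamma_1$ when the integral of $dx$ accumulated so far is nonpositive, and $\gamma_2$ otherwise. The function $r(t)=\int_{\Gamma_l|_{[0,t]}}dx$ is bounded independently of $l$. Consequently
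\begin{equation}\label{average}
\lim_{l\to\infty}\frac1l\int_{\Gamma_l}\beta=\frac{p_1q_2-p_2q_1}{p_1-p_2}.
\end{equation}
Let $\phi$ be the flow of a vector field $W$ on $N$ with $dx(W)=1$. It preserves $dx$. The path $t\mapsto\phi_{-r(t)}(\Gamma_l(t))$ is therefore tangent to $\F$, and its length is at most $Cl$. Followed by a flow segment of bounded length, it is homotopic to $\Gamma_l$ with fixed endpoints. Hence
\[
\left|\int_{\Gamma_l}\beta\right|\le Cl\,\sup_N\big|\beta|_\F-d_\F f_j\big|+2\sup_N|f_j|+C,
\]
with $C$ independent of $l$ and $j$. Divide by $l$, and let first $l\to\infty$ and then $j\to\infty$. By~\eqref{average} we obtain $q_1/p_1=q_2/p_2$. So the ratio of the two periods is the same for all loops with nonzero $dx$-period. These loops generate $\pi_1(N)$, and the claim follows.
\end{proof}

We can now exclude all dimensions greater than four.

\begin{theorem}\label{dimension}
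A compact weakly integrable LCK manifold has real dimension four.
\end{theorem}

\begin{proof}
By Theorem~\ref{gauduchon} we may assume~\eqref{deta}. Suppose that $n\ge2$.

A field automorphism $\sigma\in\Aut(\C)$ acts on $H^*(N,\C)=H^*(N,\Q)\otimes\C$ as a ring automorphism. By de Rham's theorem, $H^k_z$ is computed by the complex-valued singular cochains $b$ on $\widehat M$ with $T^*b=zb$. Composing cochains with $\sigma$, we see that $\sigma$ sends the image of $H^k_z$ in $H^k(N,\C)$ to the image of $H^k_{\sigma(z)}$. Write $|\sigma(\lambda)|=\lambda^\mu$. Then $\sigma[dx]$ comes from a group $H^1_z$ with $|z|=\lambda^\mu$. Since $\sigma(\lambda^{-1/n})^n=\sigma(\lambda)^{-1}$, the class $\sigma[\omega]$ comes from a group $H^2_z$ with $|z|=\lambda^{-\mu/n}$.

Suppose that $\mu<1$ for some $\sigma$. Then $-2\mu/n+2/n>0$, so $\sigma[\omega]$ is negligible by Proposition~\ref{restriction}. Proposition~\ref{level}$(i)$ gives $[dx]\cup\sigma[\omega]=0$, and hence
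\[
\sigma^{-1}[dx]\cup[\omega]=0 .
\]
By Proposition~\ref{level}$(iii)$ we get $\sigma^{-1}[dx]=0$, which contradicts~\eqref{top}.

Thus $\mu\ge1$ for every $\sigma$. By Proposition~\ref{restriction} each class $\sigma[dx]$ is negligible, so by Proposition~\ref{level}$(ii)$ it is a multiple of $[dx]$. The ratio of any two nonzero periods of $dx$ on $N$ is therefore fixed by $\Aut(\C)$, and so it is rational. It follows that $dx$ defines a submersion of $N$ onto a circle, and all leaves of $\F$ in $N$ are compact. By Theorem~\ref{thmghys}, $\F$ has a nonconstant meromorphic first integral on $M$. This contradicts Proposition~\ref{nointegral}.
\end{proof}

\begin{theorem}\label{main}
Let $(M,J,g)$ be a compact connected LCK manifold.
\begin{enumerate}[$(i)$]
\item The metric $g$ is conformal to a weakly integrable one if and only if $(M,J)$ is a possibly blown-up Inoue surface.
\item The metric $g$ is conformal to an integrable one if and only if $(M,J)$ is an Inoue surface.
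\end{enumerate}
In both cases the Gauduchon metric conformal to $g$ has the required property.
\end{theorem}

\begin{proof}
Necessity in $(i)$ follows from Theorem~\ref{gauduchon}, Theorem~\ref{dimension} and Proposition~\ref{surfaces}. If the metric is integrable, then $\theta$ has no zeros and the Euler characteristic of $M$ vanishes. Since the Euler characteristic equals the number of blow-ups, we get necessity in $(ii)$.

For the converse we use a computation from \cite[Theorem~4.1]{AD}. Let $M$ be a possibly blown-up Inoue surface, and let $w$ be the coordinate on $\mathbb H$. The form $\vartheta=d\log\operatorname{Im}w$ is defined on $M$, spans $H^1(M,\R)$ and satisfies $dJ\vartheta=-\vartheta\wedge J\vartheta$. After a conformal change of $g$ we have $\theta=c\vartheta$, where $c\neq0$ because $M$ is not Kähler. By~\eqref{ddc},
\[
dd^c\Omega=c(c-1)\,\vartheta\wedge J\vartheta\wedge\Omega .
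\]
Integration gives $c=1$. So this metric is Gauduchon and weakly integrable. If there are no blow-ups, then $\vartheta$ has no zeros and the metric is integrable.
\end{proof}

\section{Unimodular integrable LCK Lie algebras}

We normalize integrable LCK Lie algebras by $|\theta|=1$. By \cite[Proposition~5.3 and Theorem~5.4]{CDY}, the unimodular ones of dimension $2n+2$ are the semidirect products $\langle U,V\rangle\ltimes\hlie$ of the following form. One has $[U,V]=nV$, the ideal $\hlie=\langle U,V\rangle^\perp$ is abelian, and $u=\ad_U|_\hlie$, $v=\ad_V|_\hlie$ satisfy
\begin{equation}\label{conditions}
[u,v]=nv,\quad[v+uJ,J]=0,\quad v^*J+Jv=0,\quad J+u^*J+Ju=0 .
\end{equation}
Two such LCK Lie algebras are isomorphic exactly when the pairs $(u,v)$ are unitarily equivalent.

\begin{theorem}\label{liealgebras}
A pair $(u,v)$ on a Hermitian vector space $\hlie$ of complex dimension $n$ satisfies~\eqref{conditions} if and only if there are an orthogonal decomposition $\hlie=K\oplus JK\oplus W$, a skew-symmetric operator $A$ on $K$ and a skew-Hermitian operator $B$ on $W$ such that
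\begin{align*}
uX&=\tfrac{n-1}2X+AX,& uJX&=-\tfrac{n+1}2JX+JAX,& uZ&=-\tfrac12Z+BZ,\\
vX&=0,& vJX&=nX,& vZ&=0
\end{align*}
for all $X\in K$ and $Z\in W$. The integer $\dim_\R K\in\{0,\dots,n\}$ and the eigenvalues of $A$ and of the complex-linear map $B$, counted with multiplicity, form a complete set of invariants.
\end{theorem}

\begin{proof}
Put $p=\frac1n(u+\frac12\id)$ and $q=\frac1nv$. The last two conditions in~\eqref{conditions} say that the $J$-linear parts $p_0,q_0$ of $p,q$ are skew-symmetric and that their antilinear parts are symmetric. The first two conditions then read
\[
[p,q]=q,\qquad p=p_0+S,\qquad q=q_0+JS,
\]
where $S$ is symmetric and anticommutes with $J$.

Let $D=[p_0,S]$. It is symmetric and $\tr(DS)=0$. The antilinear part of $[p,q]=q$ is $JD+[S,q_0]=JS$. Hence
\[
[p,p^*]=2D,\qquad[q,q^*]=2J[q_0,S]=2S-2D .
\]
Use the scalar product $\langle f,f'\rangle=\tr(ff'^*)$ and put $r=[p^*,q]$. Then $\langle r,q\rangle=\langle q,[p,q]\rangle=|q|^2$, and by the Jacobi identity
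\[
|r|^2=\langle[p,[p^*,q]],q\rangle=|q|^2+\tr\big([p,p^*][q,q^*]\big)=|q|^2-4|D|^2 .
\]
So $|r-q|^2=-4|D|^2$. We conclude that $D=0$ and $r=q$, and therefore $[S,q]=\frac12[p+p^*,q]=q$. The linear and antilinear parts of this equation give
\[
q_0=-2JS^2,\qquad 4S^3=S .
\]
Let $K=\ker(S-\frac12\id)$ and $W=\ker S$. The remaining eigenspace of $S$ is $JK$, with eigenvalue $-\frac12$. The operator $q=JS-2JS^2$ vanishes on $K\oplus W$ and equals $-J$ on $JK$. Since $p_0$ commutes with $S$ and $J$, we obtain the stated formulas with $A=np_0|_K$ and $B=np_0|_W$.

Conversely, these formulas satisfy~\eqref{conditions} by direct substitution. The data $K,W,A,B$ are determined by $u$, and a unitary equivalence of pairs amounts to an orthogonal equivalence of the operators $A$ together with a unitary equivalence of the operators $B$. This proves the last assertion.
\end{proof}

For $n=1$ the cases $K=0$ and $W=0$ are the algebras $\mathfrak g_b$ and $\mathfrak d_4$ of \cite[Section~6]{CDY}.

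\section{Final remarks}

An invariant integrable LCK structure on a Lie group descends to its quotients by discrete subgroups. Hence Theorem~\ref{dimension} has the following consequence.

\begin{corollary}
A Lie group whose Lie algebra is an integrable LCK Lie algebra of dimension greater than four has no cocompact discrete subgroup.
\end{corollary}

We also obtain a version of Brunella's theorem for LCK manifolds of any dimension.

\begin{corollary}
Let $M$ be a compact connected LCK manifold. Suppose that a Galois covering of $M$ carries a nonconstant positive pluriharmonic function $F$ which each deck transformation multiplies by a constant. If $b_1(M)=1$, or more generally if $[\theta]$ is a multiple of $[d\log F]$, then $M$ is a possibly blown-up Inoue surface.
\end{corollary}

\begin{proof}
The form $\vartheta=d\log F$ descends to $M$ and satisfies $dJ\vartheta=-\vartheta\wedge J\vartheta$. By the maximum principle $\vartheta$ is not exact, so the first hypothesis implies the second. As $\vartheta\wedge J\vartheta$ is exact, semipositive and nonzero, $M$ is not Kähler and $[\theta]\ne0$. After a conformal change $\theta$ is a constant multiple of $\vartheta$. This metric is weakly integrable, and Theorem~\ref{main} applies.
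\end{proof}

The hypothesis on $[\theta]$ cannot be removed. The Oeljeklaus--Toma quotients of $\mathbb H^s\times\C$ are LCK for every $s$ \cite{OT}, and the imaginary part of the first coordinate is a function $F$ as above. Finally, blow-ups do occur in Theorem~\ref{main}$(i)$, since blowing up a point preserves the existence of an LCK metric \cite{tricerri,vuletescu}.

\end{document}
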